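\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\PPL}{\mathcal{PPL}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ulim}{\operatorname{lim\,sup}^{*}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[P\'olya's shires for linear differential operators]{P\'olya's shires for arbitrary linear differential operators}
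\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'olya's shire theorem locates the zeros of high derivatives of a meromorphic function on the Voronoi diagram of its poles. We prove a shire theorem for the iterates $T^nf$, where $T$ is any linear differential operator with meromorphic coefficients on a compact Riemann surface. Its order is arbitrary and its singularities may be irregular. The principal symbol of $T$ defines a flat metric. The sites of the diagram are the points at finite distance where the pole orders of $T^nf$ are unbounded. If there is at least one site, the zeros equidistribute according to the Cauchy measure of the diagram plus explicit atoms. If $T$ is Fuchsian at the sites, the diagram is the whole limit set, up to finitely many points. Equidistribution along the diagram also holds on complete open surfaces, for functions and coefficients with arbitrary isolated singularities and branch points.
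\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Short historical account}

In 1922 G.~P\'olya \cite{P1} showed that the zeros of the successive derivatives of a meromorphic function in $\C$, with at least one pole, accumulate exactly at the points that have more than one nearest pole. These points form the Voronoi diagram of the poles, and its cells are known as shires. Later authors treated algebraic singularities \cite{SP2} and certain functions with a single essential singularity \cite{CE}. R.~B\o gvad and Ch.~H\"agg \cite{BH} found the limiting distribution of the zeros for rational functions, and H\"agg \cite{Ha} allowed a factor $e^U$ with $U$ a polynomial.

It is natural to replace the derivative by another differential operator. J.~K.~Shaw and C.~L.~Prather \cite{SP1,PS} studied zero-free regions for $(z+\alpha)^{p+1}\partial_z$ and for multiplier-sequence operators. The starting point of this paper is the theorem of B\o gvad, B.~Shapiro, G.~Tahar and S.~Warakkagun \cite{BSTW} on the operators $f\mapsto \dd f/\omega$, where $\omega$ is a meromorphic $1$-form on a compact Riemann surface. They discovered that the zeros follow a Voronoi diagram in the flat metric $|\omega|$. The notions of principal polar locus, critical radius and Cauchy measure used below are adapted from their work.

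Two further cases were settled in 2026. B.~Nyandwi, H\"agg, C.~Kurujyibwami and L.~F.~R.~Uwimbabazi \cite{NHKU} treated constant-coefficient operators acting on rational functions with simple poles. H\"agg and Shapiro \cite{HS} treated the derivatives of $Re^U$ with $R$ and $U$ rational, and also described these zeros on finer scales. Two particular second-order operators are studied in \cite{TW}.

These results rest on explicit expressions for the iterates: the operator is locally conjugate to $\partial_z$, or has constant coefficients, or produces special functions. For a general operator of order at least two we have no such expression. We show that none is needed.

\subsection{Our set-up}

Let $X$ be a compact connected Riemann surface and $f$ a meromorphic function on $X$. Let $T$ be a linear differential operator of order $d\ge1$ on $X$ with meromorphic coefficients. In a local coordinate,
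\[
T=a_d(z)\partial_z^d+\dots+a_1(z)\partial_z+a_0(z).
\]
The expression $q=\dd z^d/a_d(z)$ is a global meromorphic $d$-differential, and $|q|^{1/d}$ is a singular flat metric. To each $p\in X$ we attach two integers, which do not depend on the coordinate:
\[
m_p=d-\ord_pa_d,\qquad s_p=\max_{0\le j\le d}\,(j-\ord_pa_j)\ \ge\ m_p .
\]
We call $T$ \emph{Fuchsian} at $p$ if $s_p=m_p$, that is, if $p$ is an ordinary or a regular singular point. The finite set $\PP=\{p: m_p\le0\}$ consists of the points at infinite distance. Put $X^*=X\setminus\PP$. Let $S\subset X^*$ be the finite set formed by the zeros and poles of $q$, the poles of the coefficients and the poles of $f$ that lie in $X^*$.

\begin{definition}
The \emph{principal polar locus} $\PPL(T,f)\subset S$ is the set of points of $X^*$ at which the pole orders of the functions $T^nf$ are unbounded. For $p\in X$, set $\kappa_p=s_p$ if these orders are unbounded at $p$, and $\kappa_p=0$ otherwise. Put $A=\sum_{p\in X}\kappa_p$.
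\end{definition}

Let $\rho$ be the flat distance to $\PPL(T,f)$. The \emph{Voronoi diagram} $\V$ is the set of points of $X^*\setminus S$ where $\rho$ is not differentiable. We shall see that it is a locally finite union of straight segments. On the two sides of such a segment, $\rho$ equals $|w-\xi|$ and $|w-\xi'|$ in a flat coordinate $w$. The \emph{Cauchy measure} on $\V$ is
\begin{equation}\label{eq:cauchy}
\mu=\frac{|\xi-\xi'|}{2\pi\,|w-\xi|\,|w-\xi'|}\,|\dd w| .
\end{equation}
A point belongs to the \emph{limit set} $\mathcal L(T,f)$ if each of its neighbourhoods contains zeros of infinitely many $T^nf$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\PPL(T,f)\ne\emptyset$.

\smallskip\noindent
{\rm(i)} The function $T^nf$ has $An+O(1)$ zeros in $X$, counted with multiplicity. Their normalised counting measures converge weakly to
\[
\frac dA\,\mu+\frac1A\sum_{p\in\PPL(T,f)\cup\PP}(\kappa_p-m_p)\,\delta_p .
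\]

\noindent
{\rm(ii)} If $T$ is Fuchsian at every point of $\PPL(T,f)$, then
\[
\mathcal L(T,f)\setminus(S\cup\PP)=\V .
\]
\end{theorem}

Thus the lower-order terms of $T$ have only two effects on the limit measure. They help decide which points are sites, and they change the atoms together with the normalisation. For $Tf=\dd f/\omega$ we recover the main theorem of \cite{BSTW}, except that we leave the finitely many points of $S\cup\PP$ undecided in (ii). Part (i) also contains the limit measures of \cite{BH,Ha,NHKU} and, with $T=\partial_z+U'$, the fixed-scale law of \cite{HS}.

\begin{remark}
The Fuchsian hypothesis in (ii) cannot be dropped. For $T=\partial_z+z^{-2}$ and $f=1/z$ one has $T^nf=(-1)^nn!\,z^{-n-1}L_n(1/z)$, where $L_n$ is the Laguerre polynomial. This is an example of P\'olya \cite{P2}. The limit set contains the positive axis, although $\V$ is empty.
\end{remark}

Part (i) comes from a statement in which nothing is assumed about the nature of the singularities.

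\begin{definition}\label{def:adm}
\emph{Admissible data} consist of:
\begin{itemize}
\item a connected Riemann surface $X^*$ with a meromorphic $d$-differential $q\not\equiv0$ whose poles have order less than $d$ and whose metric $|q|^{1/d}$ is complete;
\item a closed discrete set $S\subset X^*$ containing the zeros and poles of $q$;
\item a connected unramified covering $Y\to X^*\setminus S$, of finite or infinite degree;
\item a holomorphic function $f$ on $Y$, and an operator $T$ of order $d$ with holomorphic coefficients on $Y$, for which $\dd z^d/a_d$ is the pull-back of $q$.
\end{itemize}
Let $\overline Y$ be the metric completion of $Y$. The points of $\overline Y\setminus Y$ are called \emph{cone points}.
\end{definition}

So $f$ and the lower-order coefficients may be multivalued, and may grow arbitrarily fast at $S$ and at infinity. Put
\[
u_n=\frac1{dn}\log\frac{|T^nf|}{(dn)!}.
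\]

\begin{theorem}\label{thm:general}
For any admissible data, exactly one of the following holds.
\begin{itemize}
\item[(a)] $u_n\to-\infty$ locally uniformly on $Y$.
\item[(b)] There is a non-empty set $\Sigma$ of cone points such that
\[
u_n\to-\log\dist(\cdot,\Sigma)\quad\text{in }L^1_{loc}(Y).
\]
The measures $\frac1{dn}\sum_{T^nf(x)=0}\delta_x$ then converge vaguely on $Y$ to the Cauchy measure of the Voronoi diagram of $\Sigma$.
\end{itemize}
\end{theorem}

The diagram of $\Sigma$ and its measure are defined as above, from $\rho=\dist(\cdot,\Sigma)$. To our knowledge, the theorem is new in this generality even for the ordinary derivative; see Corollary~\ref{cor:der}.

\begin{remark}
Some restriction on the singular set is necessary. For $T=\partial_z$ and $f=\sum_kz^{k!}$ in the unit disc, $u_n\to-\infty$ along $n=k!+1$, but not along $n=k!$.
\end{remark}

\subsection{A first example: the choice of sites}

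Let $T=\partial_z^2-2z^{-2}$, so that $Tz^k=(k-2)(k+1)z^{k-2}$ and the metric is Euclidean. For $f=z/(z^2-1)$ the iterates have at most a simple pole at $0$. The sites are $\pm1$, and asymptotically half of the zeros follow the imaginary axis. For $f=1/(z^2-1)$ the origin is a third site, and each of the lines $\Re z=\pm\frac12$ attracts a third of the zeros. In both cases the remaining mass is at $\infty$.

\subsection{A second example: a tetrahedron}

Let $T=(1-z^3)\partial_z^2$ and $f=z^2$. Then $T^nf$ is a polynomial of degree $n+2$, and $\infty$ is the only site. The metric turns the sphere into a regular tetrahedron whose vertices are $\infty$ and the cube roots of unity. The diagram joins the centre of the face opposite to $\infty$ to the corners of that face. So the zeros equidistribute on the tripod $\{z: z^3\in[0,1]\}$ according to $2\mu$.

\subsection{An example in genus one}

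On $\C/\Lambda$, take the Lam\'e operator $T=\partial_z^2-c\,\wp(z)$ and $f=1$. Suppose that $c\neq2j(2j+1)$ for all integers $j\ge0$. Then $T^nf$ has a pole of order $2n$ at $0$. Its zeros equidistribute on the Voronoi diagram of the lattice, and the limit does not depend on $c$.

\subsection{Organisation of the paper}

\begin{itemize}
\item Section~\ref{sec:primer} collects facts on flat surfaces and subharmonic functions, and proves Cauchy and Taylor estimates for $T$.
\item In Section~\ref{sec:radius} we show that the growth rate of $T^nf$ satisfies an eikonal equation, and deduce that it is given by a distance function.
\item Section~\ref{sec:zerofree} shows that the shires are eventually free of zeros in the Fuchsian case.
\item In Section~\ref{sec:edges} we prove that the maximal growth rate is attained along the whole sequence, and deduce both theorems. This step replaces all asymptotic analysis at the singular points.
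\item Sections~\ref{sec:appl} and~\ref{sec:outlook} contain applications and open questions.
\item The appendix identifies the sites when the data are meromorphic.
\end{itemize}

\section{Primer on flat surfaces and iterated operators}\label{sec:primer}

Unless stated otherwise we work with admissible data. The setting of Theorem~\ref{thm:main} is the special case $Y=X^*\setminus S$. Indeed, near any point $p$ the length element is comparable to $|z|^{m_p/d-1}|\dd z|$, so $X\setminus\PP$ is complete. The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Flat coordinates and cone points}

A \emph{flat coordinate} is a local coordinate $w$ on $Y$ with $q=\dd w^d$. It is unique up to translation and multiplication by a $d$-th root of unity. In such a coordinate $T$ is monic.

At $p\in S$, put $m=d+\ord_pq>0$. Integrating $q^{1/d}$ gives a coordinate $z$ at $p$ for which $w=z^{m/d}$ is flat. Each component of the preimage in $Y$ of a small punctured disc about $p$ contributes one point to $\overline Y$, because two points of this component are at distance at most $|w|+|w'|$. By completeness of $X^*$, all cone points arise in this way. They are therefore isolated from each other, and there are at most countably many. A small punctured ball about a cone point is covered by a half-plane $\{\Re\zeta<\log\delta\}$. There $w=e^\zeta$ is flat, and $|w|$ is the distance to the cone point.

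Consider a straight segment in $Y$ that starts in the domain of a flat coordinate $w$ and tends to a cone point. The limit of the continuation of $w$ along it is its \emph{developed endpoint}.

\begin{lemma}\label{lem:finite}
Let $D\subset Y$ be a closed flat disc and $L>0$. The segments of length at most $L$ from points of $D$ to cone points have only finitely many developed endpoints.
\end{lemma}

\begin{proof}
Let $\widehat X\to X^*$ be the finite branched cover on which $q^{1/d}$ becomes a single-valued $1$-form $\omega$. This form is holomorphic, because its local primitives $z^{m/d}$ are bounded. The surface $\widehat X$ is a complete locally compact length space, so its closed balls are compact. Project $D$ and the segments to $X^*$, and lift them to $\widehat X$ so that $\omega=\dd w$ on $D$.

Take any sequence of such segments $\gamma_j$, starting at $x_j\in D$. After passing to a subsequence, $x_j\to x$ and the lifts converge uniformly. Their terminal points lie in a closed discrete set, so they are eventually equal. The lifts of the paths $[x,x_j]\cup\gamma_j$ are then eventually homotopic with fixed ends. Hence the developed endpoints $w(x)+\int\omega$ are eventually equal.
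\end{proof}

\subsection{Cauchy and Taylor estimates}

Near any point of $Y$ we can write, in a flat coordinate,
\[
T=(\partial_w-b_d)\cdots(\partial_w-b_1)
\]
with holomorphic $b_j$. To obtain this classical factorisation, take a local solution $\psi$ of $T\psi=0$ that does not vanish at the point, divide $T$ on the right by $\partial_w-\psi'/\psi$, and repeat.

We call an open flat disc $D$ \emph{small} if the coordinate and such a factorisation exist near its closure. Let $\frac14D$ be the concentric disc with a quarter of the radius, and let $M=\max_j\sup_D|b_j|$. Extend $b_j$ periodically in $j$, and put
\[
F_0=f,\qquad F_N=(\partial_w-b_N)F_{N-1}.
\]
Then $F_{dn}=T^nf$. The expansion in (b) below is a generalised Taylor series of the kind studied by Fage \cite{Fa}.

\begin{lemma}\label{lem:est}
Let $D$ be a small disc.

\smallskip\noindent
{\rm(a)} If $\overline D(x,r)\subset D$, then for all $N,k\ge0$ and $\sigma>0$,
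\begin{align}
|F_{N+k}(x)|&\le(ek+e)^{Mr}\,k!\,r^{-k}\max_{|w-x|=r}|F_N|,\label{eq:C1}\\
\frac{|F_N(x)|}{N!}(r+\sigma)^N&\le(eN+e)^{Mr+1}\max_{N'\le N}\ \max_{|w-x|=r}\frac{|F_{N'}|}{N'!}\,\sigma^{N'}.\label{eq:C2}
\end{align}

\noindent
{\rm(b)} For $x\in\frac14D$ there are functions $\psi_{N,k}$, holomorphic in $D$ and depending only on $x$ and the $b_j$, such that
\begin{equation}\label{eq:Taylor}
F_N=\sum_{k\ge0}F_{N+k}(x)\,\psi_{N,k}\ \text{ on }\tfrac14D,\qquad
|\psi_{N,k}(w)|\le e^{M|w-x|}\frac{|w-x|^k}{k!}\ \text{ on }D.
\end{equation}
\end{lemma}

\begin{proof}
(a) Take $x=0$ and let $K$ be the maximum in \eqref{eq:C1}. The Taylor series of $b_j$ and $F_N$ are majorised coefficientwise by $Mr/(r-w)$ and $Kr/(r-w)$. We have
\[
\Bigl(\partial_w+\frac{Mr}{r-w}\Bigr)(r-w)^{-j}=(j+Mr)(r-w)^{-j-1}.
\]
Hence $|F_{N+k}(0)|\le Kr^{-k}\prod_{j=1}^k(j+Mr)$, which gives \eqref{eq:C1}. For \eqref{eq:C2}, expand $(r+\sigma)^N$. In the term containing $r^k$, bound $F_N(x)$ in terms of $F_{N-k}$ by \eqref{eq:C1}.

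(b) Put $\psi_j(w)=\exp\int_x^wb_j$ and $J_jg=\psi_j\int_x^wg/\psi_j$. Then
\[
F_N=F_N(x)\psi_{N+1}+J_{N+1}F_{N+1}.
\]
Iterating $K$ times gives the first $K$ terms of \eqref{eq:Taylor}, with $\psi_{N,k}=J_{N+1}\cdots J_{N+k}\psi_{N+k+1}$, and the remainder $J_{N+1}\cdots J_{N+K}F_{N+K}$. Integration along $[x,w]$ gives the bound on $\psi_{N,k}$. It also bounds the remainder by $e^{M|w-x|}|w-x|^K\max_{[x,w]}|F_{N+K}|/K!$. Let $R$ be the radius of $D$. On $\frac14D$ we have $|w-x|\le R/2$, and \eqref{eq:C1} applies with $r=2R/3$. So the remainder tends to $0$.
\end{proof}

\subsection{Sequences of subharmonic functions}

Let $v_n$ be subharmonic (or $\equiv-\infty$) and locally uniformly bounded above on a connected Riemann surface. Put
\[
(\ulim v_n)(x)=\inf_{U\ni x}\ \limsup_{n\to\infty}\ \sup_Uv_n,
\]
where $U$ runs over the neighbourhoods of $x$. We use the following standard facts; see \cite[Theorem 4.1.9]{Ho} and \cite[Section 3.4]{Ra}.

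\begin{itemize}
\item[(P1)] Either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{loc}$ to a subharmonic function.
\item[(P2)] The function $\ulim v_n$ is subharmonic or $\equiv-\infty$. (By Hartogs' lemma it is the upper regularisation of $\limsup v_n$.)
\item[(P3)] Let $v$ be $\ulim v_n$, or the subharmonic $L^1_{loc}$-limit of $v_n$ if there is one. Then $\limsup_n\max_K(v_n-\varphi)\le\max_K(v-\varphi)$ for every compact $K$ and continuous $\varphi$.
\end{itemize}

\section{Critical radius and Voronoi diagrams}\label{sec:radius}

\subsection{The critical radius}

By \eqref{eq:C1} with $N=0$, the functions $u_n$ are locally uniformly bounded above.

\begin{definition}
The \emph{critical radius} $\rho:Y\to(0,+\infty]$ is defined by
\[
-\log\rho=\ulim u_n .
\]
\end{definition}

From now on $\rho$ denotes this function. Propositions~\ref{prop:geom} and~\ref{prop:PPL} will show that it agrees with the distance function of the introduction. In a small disc, \eqref{eq:C1} with $k<d$ shows that we also have $-\log\rho=\ulim\frac1N\log|F_N/N!|$. In particular, if $\rho>\sigma$ on a compact subset of the disc, then $|F_N|\le CN!\,\sigma^{-N}$ near that subset.

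\begin{proposition}\label{prop:eikonal}
Either $\rho\equiv+\infty$, or $\rho$ is finite and $1$-Lipschitz. In the second case $-\log\rho$ is subharmonic, and
\begin{equation}\label{eq:eikonal}
\rho(x)=r+\min_{|w-x|=r}\rho(w)
\end{equation}
for every $x\in Y$ and all sufficiently small $r>0$.
\end{proposition}

\begin{proof}
Let $D$ be a small disc of radius $R$ and let $x\in\frac14D$. By \eqref{eq:C1}, $\rho(x)>R/2$. Take $R/2<\sigma<\rho(x)$. For all $y\in\frac14D$, \eqref{eq:Taylor} gives
\[
\frac{|F_N(y)|}{N!}\le C\sum_{k\ge0}\binom{N+k}{k}\frac{|y-x|^k}{\sigma^{N+k}}=\frac{C\sigma}{(\sigma-|y-x|)^{N+1}} .
\]
So $\rho(y)\ge\rho(x)-|y-x|$. As $Y$ is connected, this proves the first assertion. It also proves the inequality $\le$ in \eqref{eq:eikonal}. Subharmonicity is (P2).

Finally, let $\sigma<\min_{|w-x|=r}\rho$. Applying \eqref{eq:C2} at all points near $x$ gives $\rho(x)\ge r+\sigma$.
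\end{proof}

If $\rho$ is finite, it extends continuously to $\overline Y$. We then put
\[
\Sigma=\{p\in\overline Y:\rho(p)=0\}.
\]
This set consists of cone points, which we call \emph{sites}. If $\rho\equiv+\infty$ we put $\Sigma=\emptyset$. By (P3), this is case (a) of Theorem~\ref{thm:general}.

\subsection{Voronoi diagrams}

Assume that $\rho$ is finite. A \emph{descent segment} from $x\in Y$ is a straight segment in $Y$ that starts at $x$, tends to a cone point, and along which $\rho$ decreases at unit speed. Let $\V$ be the set of points of $Y$ where $\rho$ is not differentiable.

\begin{proposition}\label{prop:geom}
{\rm(a)} Every point of $Y$ has a descent segment, and the points having one that ends in $\Sigma$ are dense. Moreover $\Sigma\neq\emptyset$ and $\rho=\dist(\cdot,\Sigma)$.

\smallskip\noindent
{\rm(b)} The set $\V$ is closed and is a locally finite union of straight segments. Near each point outside $\V$ there is a flat coordinate $w$ with $\rho=|w|$.

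\smallskip\noindent
{\rm(c)} The interior of a descent segment does not meet $\V$.

\smallskip\noindent
{\rm(d)} The Riesz measure $\frac1{2\pi}\Delta(-\log\rho)$ on $Y$ is the Cauchy measure \eqref{eq:cauchy}.
\end{proposition}

\begin{proof}
(a) By \eqref{eq:eikonal} and the Lipschitz property, $\rho$ decreases at unit speed along some short segment from $x$. Prolong this segment as long as it stays in $Y$ and keeps this property. Its length is at most $\rho(x)$, so it tends to a point $y\in\overline Y$. Suppose that $y\in Y$. Then a short segment with the same property starts at $y$. The two segments cannot form a corner, since cutting the corner would violate the Lipschitz bound. So the first one could be prolonged, a contradiction. Thus $y$ is a cone point.

Fix a closed flat disc $D$. Let $\Xi$ be the finite set of developed endpoints given by Lemma~\ref{lem:finite} with $L=\max_D\rho$. If a descent segment from $w\in D$ ends at the cone point $p$, then
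\begin{equation}\label{eq:cone}
\rho(w)=|w-\xi|+\rho(p)\quad\text{for some }\xi\in\Xi .
\end{equation}
For $t>0$, the function $-\log(|w-\xi|+t)$ has strictly negative Laplacian off $\xi$, whereas $-\log\rho$ is subharmonic. So for fixed $\xi$ and $p\notin\Sigma$, the closed subset of $D$ on which \eqref{eq:cone} holds has empty interior. There are at most countably many pairs $(\xi,p)$, and Baire's theorem gives the density statement.

On this dense set $\rho\ge\dist(\cdot,\Sigma)$. The inequality extends to $Y$ by continuity, and the reverse one is the Lipschitz property.

(b) By (a) and continuity, for each $w\in D$ we have $\rho(w)=|w-\xi|$ for some $\xi\in\Xi$. Let $x$ be the centre of $D$. After shrinking $D$, only points $\xi$ with $|x-\xi|=\rho(x)$ occur. Their pairwise bisectors pass through $x$ and cut $D$ into finitely many sectors. By connectedness, $\rho$ equals a single function $|w-\xi|$ on each sector. These functions have distinct gradients at $x$. So $\rho$ is differentiable at $x$ if and only if the same $\xi$ occurs in all sectors. The set $\V\cap D$ is the union of the closed radii across which $\xi$ changes.

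(c) Let $x_-,x,x_+$ be nearby points of a descent segment, in this order. Near $x$,
\[
\rho(x_-)-|w-x_-|\le\rho(w)\le\rho(x_+)+|w-x_+| .
\]
Both bounds are smooth and they agree at $x$. So $\rho$ is differentiable there.

(d) The function $-\log\rho$ is harmonic off $\V$. It is locally bounded, so its Riesz measure has no atoms. Across an edge its normal derivative jumps by $\pm|\xi-\xi'|/\rho^2$, and subharmonicity fixes the sign.
\end{proof}

We call the components of $Y\setminus\V$ \emph{shires}. Near a site $p$ we have $\rho=\dist(\cdot,p)$. So by (a) and (c), \emph{every shire contains a punctured neighbourhood of a site}.

A flat coordinate with $\rho=|w|$ will be called \emph{centred}. It is unique up to a $d$-th root of unity. Hence the operator $\theta=w\partial_w$ and the functions
\[
h_n=\frac{(-w)^{dn}\,T^nf}{(dn)!}
\]
are well defined on $Y\setminus\V$. By the definition of $\rho$,
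\begin{equation}\label{eq:subexp}
\ulim\tfrac1n\log|h_n|=0\quad\text{on }Y\setminus\V .
\end{equation}
Write $w^dT=\sum_{i=0}^dE_i\theta^i$, where the $E_i$ are holomorphic on $Y\setminus\V$ and $E_d=1$. Then
\begin{align}
h_{n+1}&=\frac{(-1)^d(dn)!}{(dn+d)!}\sum_{i=0}^dE_i\,(\theta-dn)^ih_n\label{eq:rec0}\\
&=\Bigl(1-\frac\theta{dn}\Bigr)^dh_n+\frac1n\sum_{i=0}^de_{n,i}\Bigl(\frac\theta n\Bigr)^ih_n,\label{eq:rec}
\end{align}
where the functions $e_{n,i}$ are locally bounded, uniformly in $n$.

\subsection{Growth of the order of poles}

Now take the setting of Theorem~\ref{thm:main}. In a coordinate $z$ at $p\in X$ we have $Tz^k=I(k)z^{k-s_p}+O(z^{k-s_p+1})$, where $I$ is a non-zero polynomial. Suppose that the pole orders of $T^nf$ at $p$ are unbounded. Then $s_p>0$, and once the order exceeds the moduli of the roots of $I$, it grows by exactly $s_p$ at each step. So in all cases
\begin{equation}\label{eq:orders}
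\max(0,-\ord_pT^nf)=\kappa_pn+O(1).
\end{equation}

\begin{proposition}\label{prop:PPL}
For meromorphic $T$ and $f$ on a compact surface, $\Sigma=\PPL(T,f)$.
\end{proposition}

\begin{proof}
Let $p\in S\setminus\PPL(T,f)$. For some $k$, all the functions $z^kT^nf$ are holomorphic at $p$. By the maximum principle, $\rho$ is bounded below on a small punctured disc about $p$ by its minimum on the boundary circle. So $p\notin\Sigma$. The converse is Proposition~\ref{prop:app} of the appendix.
\end{proof}

\section{Zero-free regions}\label{sec:zerofree}

In this section we assume the hypotheses of Theorem~\ref{thm:main}(ii).

\begin{proposition}\label{prop:zerofree}
For every compact $K\subset Y\setminus\V$, the function $T^nf$ has no zeros in $K$ when $n$ is large.
\end{proposition}

We first find the asymptotics of $h_n$ near a site, and then extend them to the whole shire.

\begin{lemma}\label{lem:local}
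Let $p\in\Sigma$. There are $\alpha_p\in\mathbb R$, $c>0$, numbers $\gamma_n$ with $|\gamma_n|\asymp n^{\alpha_p}$, and a zero-free holomorphic function $h$ on a punctured neighbourhood of $p$, on which
\[
h_n=\gamma_nh\cdot(1+O(n^{-c})).
\]
Moreover $\theta h/h+E_{d-1}/d$ is constant.
\end{lemma}

\begin{proof}
Put $m=m_p=s_p$, and use the coordinate $z$ with $w^d=z^m$. Then $\theta=\frac dmz\partial_z$. Since $T$ is Fuchsian at $p$, the $E_i$ are holomorphic at $z=0$. Let $P(x)=\sum_iE_i(0)x^i$.

For large $n$ the pole order of $T^nf$ is $mn+k$, with $k$ constant. So $h_n=\gamma_nz^{-k}g_n$, where $\gamma_n\ne0$, $g_n=\sum_{j\ge0}g_{n,j}z^j$ and $g_{n,0}=1$. Put $l_n=dn+dk/m$. Then \eqref{eq:rec0} becomes
\begin{equation}\label{eq:grec}
\frac{\gamma_{n+1}}{\gamma_n}=\frac{(-1)^d(dn)!}{(dn+d)!}P(-l_n),\qquad
g_{n+1}=\frac1{P(-l_n)}\sum_iE_i\,(\theta-l_n)^ig_n .
\end{equation}
The first ratio is a rational function of $n$ tending to $1$. Hence $|\gamma_n|\asymp n^{\alpha_p}$ for some real $\alpha_p$.

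We claim that there is $B$ with $|g_{n,j}|\le B^j$ for all $j$ and all large $n$. Fix a large $R$. By \eqref{eq:subexp}, $|g_{n+1}|\le e^n$ on $|z|=1/R$ for large $n$. So $|g_{n+1,j}|\le(e^2R)^j$ for $j>n/2$. For $1\le j\le n/2$, since $E_d=1$, \eqref{eq:grec} gives
\[
|g_{n+1,j}|\le\Bigl|\frac{P(dj/m-l_n)}{P(-l_n)}\Bigr|\,|g_{n,j}|+\frac Cn\sum_{t=1}^jR^t|g_{n,j-t}| .
\]
The quotient is the product of the numbers $1-\frac{dj/m}{l_n+\eta}$ over the roots $\eta$ of $P$. For large $n$, each fraction has modulus between $c/n$ and $2/3$, and argument close to $0$. So the quotient has modulus at most $1-c'/n$, with $c'>0$. Fix $n_1$ from which these estimates hold. Choose $B\ge e^2R$ so that $CR/(B-R)\le c'$ and the claim holds for $n=n_1$. The claim follows by induction.

On $|z|\le1/(3B)$, each derivative of $g_n$ is therefore bounded uniformly in $n$. Expanding \eqref{eq:grec} there gives
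\[
g_{n+1}=g_n-\tfrac1n(\theta+E)g_n+O(n^{-2}),\qquad E=\tfrac1d\bigl(E_{d-1}-E_{d-1}(0)\bigr).
\]
Let $g$ be the zero-free holomorphic solution of $(\theta+E)g=0$ with $g(0)=1$. Put $G_n=g_n/g$. Then
\[
G_{n+1}(z)=G_n\bigl(ze^{-d/(mn)}\bigr)+O(n^{-2}).
\]
Iterating down to $n'=\lfloor\sqrt n\rfloor$ gives $G_n(z)=G_{n'}(z')+O(n^{-1/2})$, with $z'=O(n^{-d/(2m)})$. Since $G_{n'}(z')=1+O(z')$, the lemma follows with $h=z^{-k}g$.
\end{proof}

\begin{lemma}\label{lem:poly}
On each compact subset of $Y\setminus\V$ we have $|h_n|\le n^C$ for $n\ge2$.
\end{lemma}

\begin{proof}
Call a point \emph{tame} if such a bound holds near it. Let $D\subset Y\setminus\V$ be a small disc with a centred coordinate, and put $H_N=w^NF_N/N!$. Then $|H_{dn}|=|h_n|$ and $(N+1)H_{N+1}=(\theta-N-wb_{N+1})H_N$. So a point of $D$ is tame if and only if the $H_N$ are polynomially bounded near it. In any case $|H_N|\le e^{o(N)}$ locally uniformly.

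\smallskip
\emph{First step.} Let $x\neq y$ in $\frac14D$ lie on the same ray from $w=0$, with $|x-y|\le|x|/16$. Let $U\Subset D$ be a neighbourhood of $x$. We show that on some neighbourhood of $y$,
\begin{equation}\label{eq:radial}
|H_N|\le N^C\Bigl(1+\max_{N'\le2N}\sup_U|H_{N'}|\Bigr)\qquad(N\ge2).
\end{equation}

Suppose that $|y|>|x|$. Put $r=|y|-|x|$. For $y'$ near $y$ put $\sigma=|y'|-r$. On the circle $|w-y'|=r$ we have $|w|\ge\sigma$, and on its part outside $U$ we have $|w|\ge(1+c)\sigma$. So on the whole circle $|F_{N'}|\sigma^{N'}/N'!\le C+\sup_U|H_{N'}|$. Now \eqref{eq:C2} at $y'$ gives \eqref{eq:radial}.

Suppose that $\lambda=|y|/|x|<1$. For $y'$ near $y$, the point $x'=y'/\lambda$ lies in $U\cap\frac14D$. By \eqref{eq:Taylor},
\[
|H_N(y')|\le C\sum_{k\ge0}\binom{N+k}k\lambda^N(1-\lambda)^k\,|H_{N+k}(x')| .
\]
The weights in this sum add up to $1/\lambda$. For $k>N$ the $k$-th term is at most $4^k\cdot16^{-k}\cdot C2^k$. This proves \eqref{eq:radial} again.

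Thus tameness is locally constant along radial segments. By Lemma~\ref{lem:local} and Proposition~\ref{prop:geom}(a),(c), tame points are dense in $Y\setminus\V$.

\smallskip
\emph{Second step.} It remains to reach points whose descent segment ends outside $\Sigma$. Let $x\in Y\setminus\V$ be arbitrary, and put $\zeta=\log(w/w(x))$. For small $\delta>0$ and $t_-<0<t_+$, consider the rectangles
\[
Q=\{|\Re\zeta|\le2\delta,\ t_-\le\Im\zeta\le t_+\},\qquad Q'=Q\cap\{|\Re\zeta|\le\delta\}.
\]
By the first step we can choose $t_\pm$ arbitrarily small so that the horizontal sides of $Q$ are tame. Take them so small that the vertical sides have harmonic measure at most $1/4$ in $Q$ from every interior point of $Q'$.

Put $\Phi(N)=\max_{N'\le N}\max_{Q'}\log^+|H_{N'}|$. On the horizontal sides, $\log|H_N|\le C\log N$. Each point of a vertical side is either a tame corner or lies on the same ray as an interior point of $Q'$. By \eqref{eq:radial} and compactness, $\log|H_N|\le C\log N+\Phi(2N)$ on the vertical sides. The two-constants theorem gives
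\[
\Phi(N)\le C\log N+\tfrac14\Phi(2N)\qquad(N\ge2).
\]
Since $\Phi(N)=O(N)$, iteration yields $\Phi(N)=O(\log N)$. So $x$ is tame.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zerofree}]
Let $\Omega$ be a shire, and let $p$ be a site with a punctured neighbourhood in $\Omega$. By Lemma~\ref{lem:poly} and (P2), the function
\[
\beta=\ulim\frac{\log|h_n|}{\log n}
\]
is subharmonic on $\Omega$. By Lemma~\ref{lem:local} it equals $\alpha_p$ near $p$.

We show that $\beta$ is constant along radial segments. In the coordinate $\zeta=\log w$, \eqref{eq:rec} and Cauchy's estimates give, for any fixed small $\epsilon>0$,
\[
h_{n+1}(\zeta)=\bigl(1+O(\tfrac1n)\bigr)\,h_n\bigl(\zeta-\tfrac1n\bigr)+O\Bigl(n^{-2}\max_{|\zeta'-\zeta|\le\epsilon}|h_n(\zeta')|\Bigr).
\]
Let $I$ be a short closed horizontal segment containing $\zeta_0$ and $\zeta_0+t$, with $t>0$. Let $b>\max_I\beta$, so that $h_n=O(n^b)$ near $I$. Let $n,n'\to\infty$ with $n'/n\to e^t$. Then $t'=\sum_{n\le j<n'}1/j\to t$. Iterating the last formula gives
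\[
h_{n'}(\zeta+t')=c_{n,n'}(\zeta)\,h_n(\zeta)+O(n^{b-1}),\qquad|c_{n,n'}(\zeta)|\asymp1,
\]
uniformly for $\zeta$ near $\zeta_0$. Reading this in both directions, we obtain
\[
\beta(y)\le\max\bigl(\beta(x),\ \max_I\beta-1\bigr)\qquad\text{for all }x,y\in I.
\]
Taking for $y$ a maximum point shows that $\beta$ is constant on $I$.

Locally, $\beta$ is thus a subharmonic function of $\Im\zeta$ alone. It is therefore convex in $\Im\zeta$, and continuous. By Proposition~\ref{prop:geom}(a),(c), on a dense set it takes values in the finite set $\{\alpha_{p'}:p'\in\Sigma\}$. Hence $\beta\equiv\alpha_p$ on $\Omega$.

The function $h$ of Lemma~\ref{lem:local} solves a first-order linear equation with no singular point in $\Omega$. So it continues to a zero-free function on the universal cover of $\Omega$. On this cover, the function
\[
\ulim\frac1{\log n}\log\Bigl|\frac{h_n}{\gamma_nh}-1\Bigr|
\]
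is at most $0$ everywhere, and at most $-c$ on an open set. By (P2) and the maximum principle it is negative everywhere. So $h_n/(\gamma_nh)\to1$ locally uniformly, and the proposition follows.
\end{proof}

\section{Edges in the limit set}\label{sec:edges}

We return to arbitrary admissible data with finite $\rho$. So far we only know the upper limit of $u_n$. We must exclude cancellations that make $T^nf$ exponentially smaller along a subsequence.

\subsection{Persistence of maximal growth}

The idea is as follows. If $h_N$ is not small, it varies slowly near a suitable maximum point, and then by \eqref{eq:rec} the next terms cannot be much smaller. The use of a maximum point to control derivatives is borrowed from Wiman--Valiron theory \cite{Hay}. We need a large disc in the variable $\log w$, and an isolated singularity provides one.

\begin{lemma}\label{lem:persist}
Let $p\in\Sigma$. Every sufficiently small punctured ball about $p$ contains a compact set $K$ such that
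\[
\lim_{n\to\infty}\frac1n\log\max_K|h_n|=0 .
\]
\end{lemma}

\begin{proof}
Pull the $h_n$ back to the half-plane that covers the punctured ball. There $\theta=\partial_\zeta$. Write $D_r=\{|\zeta-\zeta_0|\le r\}$ and $R=41$, and choose $\zeta_0$ so that $D_{R^2}$ lies in the half-plane. Let $K$ be the image of $D_1$, and put $L_n=-\log\max_{D_1}|h_n|$. By \eqref{eq:subexp}, $\liminf L_n/n=0$.

Fix $0<\epsilon\le1/10$. We claim that for all sufficiently large $N$,
\begin{equation}\label{eq:step}
L_N\le\epsilon N\quad\Longrightarrow\quad L_n\le100\,\epsilon N\ \text{ for }N\le n\le100N .
\end{equation}
The hypothesis of \eqref{eq:step} holds for arbitrarily large $N$, and the conclusion reproduces it at $100N$. So the claim gives $\limsup L_n/n\le100\epsilon$, which proves the lemma.

To prove \eqref{eq:step}, put $\nu=\epsilon N$. If $N$ is large, \eqref{eq:subexp} gives
\begin{equation}\label{eq:upper}
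|h_n|\le e^\nu\quad\text{on }D_{R^2}\quad\text{for }N\le n\le100N .
\end{equation}
For these $n$, let
\[
B_n=\max_{\zeta\in D_{R^2}}|h_n(\zeta)|\,e^{-\nu|\zeta-\zeta_0|},
\]
and let $\zeta_n$ be a point where the maximum is attained. We show by induction that
\begin{equation}\label{eq:ind}
\log B_n\ge-\nu\Bigl(2+8\sum_{N\le j<n}\frac1j\Bigr).
\end{equation}
For $n=N$ this follows from $L_N\le\nu$.

Suppose that \eqref{eq:ind} holds for some $n\le100N$. Since $2+8\log100<39$, we have $B_n\ge e^{-40\nu}$ when $N\ge8$. Together with \eqref{eq:upper}, this forces $\zeta_n\in D_R$. On the disc of radius $1/\nu$ about $\zeta_n$, maximality gives $|h_n|\le e|h_n(\zeta_n)|$. Hence
\[
|\theta^ih_n(\zeta_n)|\le e\,i!\,\nu^i\,|h_n(\zeta_n)| .
\]
Insert this in \eqref{eq:rec}. As $\binom di\,i!\le d^i$ and $\nu/n\le1/10$, we get
\[
\Bigl|\frac{h_{n+1}(\zeta_n)}{h_n(\zeta_n)}-1\Bigr|\le e\sum_{i\ge1}\Bigl(\frac\nu n\Bigr)^i+\frac Cn\le\frac{4\nu}n,
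\]
provided that $\nu=\epsilon N\ge2C$. Therefore
\[
B_{n+1}\ge(1-4\nu/n)B_n\ge e^{-8\nu/n}B_n,
\]
which completes the induction.

We have shown that $\max_{D_R}|h_n|\ge e^{-40\nu}$ for $N\le n\le100N$. Hadamard's three-circles theorem for the radii $1,R,R^2$, together with \eqref{eq:upper}, gives $\max_{D_1}|h_n|\ge e^{-81\nu}$. This proves \eqref{eq:step}.
\end{proof}

\subsection{Convergence in $L^1_{loc}$}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\rho\equiv+\infty$ we are in case (a). Otherwise $\Sigma\ne\emptyset$ and $\rho=\dist(\cdot,\Sigma)$, by Proposition~\ref{prop:geom}. On $Y\setminus\V$ we have $u_n+\log\rho=\frac1{dn}\log|h_n|$. By Lemma~\ref{lem:persist}, no subsequence of $(u_n)$ tends to $-\infty$ locally uniformly. By (P1), it suffices to show that every subharmonic $L^1_{loc}$-limit $u$ of a subsequence equals $-\log\rho$.

Let $\Omega$ be a shire. Since $\log\rho$ is harmonic on $\Omega$, the function $u+\log\rho$ is subharmonic there. It is non-positive by \eqref{eq:subexp}. The shire contains a set $K$ as in Lemma~\ref{lem:persist}, and (P3) gives $\max_K(u+\log\rho)\ge0$. By the maximum principle, $u=-\log\rho$ on $\Omega$. As $\V$ has zero area, this proves the convergence of $u_n$.

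The measure $\frac1{2\pi}\Delta u_n$ is the zero divisor of $T^nf$ divided by $dn$. By Proposition~\ref{prop:geom}(d), these positive measures converge to $\mu$ as distributions, and hence vaguely.
\end{proof}

\subsection{The atoms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:PPL}, $\Sigma=\PPL(T,f)\ne\emptyset$. By \eqref{eq:orders}, $T^nf$ has $An+O(1)$ poles, and so as many zeros. Let $Z_n$ be its zero divisor. Theorem~\ref{thm:general} gives $Z_n/n\to d\cdot\mu$ on $Y=X\setminus(S\cup\PP)$.

Let $p\in S\cup\PP$. Take a small coordinate disc about $p$, and put $k_n=\max(0,-\ord_pT^nf)$. The function
\[
v_n=\frac1n\log\Bigl|\frac{z^{k_n}T^nf}{(dn)!}\Bigr|
\]
is subharmonic in the disc, with Riesz measure $Z_n/n$. By the maximum principle the $v_n$ are uniformly bounded above. Away from $p$ they converge in $L^1_{loc}$ to
\[
v=\kappa_p\log|z|-d\log\rho .
\]
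By (P1) they converge in $L^1_{loc}$ of the whole disc, to the subharmonic extension of $v$. The mass of its Riesz measure at $p$ is $\lim_{r\to0}\max_{|z|=r}v/\log r$. There are three cases.
\begin{itemize}
\item If $p\in S\setminus\Sigma$, then $\kappa_p=0$ and $\rho\asymp1$. There is no atom.
\item If $p\in\Sigma$, or if $m_p<0$, then $\rho\asymp|z|^{m_p/d}$. The mass is $\kappa_p-m_p$.
\item If $m_p=0$, then $\rho\asymp\log(1/|z|)$. The mass is $\kappa_p=\kappa_p-m_p$.
\end{itemize}
This proves (i).

The support of $\mu$ in $Y$ is $\V$, so $\V\subset\mathcal L(T,f)$. Under the hypothesis of (ii), Proposition~\ref{prop:zerofree} gives $\mathcal L(T,f)\cap Y\subset\V$.
\end{proof}

\section{Applications to multivalued functions and to polynomials}\label{sec:appl}

Where the operator is regular, the sites are exactly the singularities of $f$, whatever their type.

\begin{lemma}\label{lem:ordinary}
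For admissible data, let $p$ be a cone point over $p_0\in S$. Suppose that $q$ has neither a zero nor a pole at $p_0$. Suppose also that near $p$ the operator $T$ is pulled back from an operator with coefficients holomorphic at $p_0$. Then $p\notin\Sigma$ if and only if, near $p$, the function $f$ is pulled back from a function holomorphic at $p_0$.
\end{lemma}

\begin{proof}
Factorise the operator on a flat disc $D$ about $p_0$. If $f$ comes from a function holomorphic at $p_0$, then \eqref{eq:C1} bounds $\rho$ from below near $p$.

Conversely, let $p\notin\Sigma$. Choose $x\in Y$ close to $p$ with $\rho(x)>3\dist(x,p)$, and let $x_0\in D$ be its projection. The functions $\psi_{0,k}$ of \eqref{eq:Taylor}, based at $x_0$, are holomorphic and satisfy their bounds on all of $D$. So the series $\sum_kF_k(x)\psi_{0,k}$ converges on $D\cap D(x_0,\rho(x))$. This set contains a disc about $p_0$ that contains $x_0$. The sum agrees with $f$ near $x$, and hence on a punctured ball about $p$.
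\end{proof}

\begin{corollary}\label{cor:der}
Let $S\subset\C$ be closed and discrete. Let $f$ be a germ that continues analytically along every path in $\C\setminus S$ and does not extend to an entire function. Let $Y\to\C\setminus S$ be its Riemann surface, and let $\rho(x)$ be the radius of convergence of $f$ at $x\in Y$. Then
\[
\frac1n\log\Bigl|\frac{f^{(n)}}{n!}\Bigr|\to-\log\rho\quad\text{in }L^1_{loc}(Y).
\]
The measures $\frac1n\sum_{f^{(n)}(x)=0}\delta_x$ converge vaguely on $Y$ to the Cauchy measure of the Voronoi diagram of the singularities of $f$.
\end{corollary}

\begin{proof}
For $T=\partial_z$, the Cauchy--Hadamard formula and Cauchy's estimates show that the critical radius is the radius of convergence. It is finite. Apply Theorem~\ref{thm:general} and Lemma~\ref{lem:ordinary}.
\end{proof}

This covers all non-entire single-valued functions with isolated singularities, including essential singularities of infinite order. It also covers every non-entire solution of a linear differential equation with polynomial coefficients.

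Our second application concerns polynomial sequences defined by $P_{n+1}=TP_n$.

\begin{corollary}
Let $T=\sum_{j=0}^da_j(z)\partial_z^j$ have polynomial coefficients, with $m=\deg a_d-d>0$. Put $s=\max_j(\deg a_j-j)$. Let $f$ be a polynomial for which the degrees of $T^nf$ are unbounded. Then the root-counting measures of $T^nf$ converge on the Riemann sphere to
\[
\frac ds\,\mu+\frac1s\sum_{p\in\C}\max(0,\ord_pa_d-d)\,\delta_p+\frac{s-m}s\,\delta_\infty .
\]
Here $\mu$ is the Cauchy measure of the Voronoi diagram of the single site $\infty$ in the metric $|a_d|^{-1/d}|\dd z|$. In particular, the limit depends only on $a_d$, $d$ and $s$.
\end{corollary}

\begin{proof}
We have $m_\infty=m$, $A=\kappa_\infty=s_\infty=s$ and $\PPL(T,f)=\{\infty\}$. Apply Theorem~\ref{thm:main}(i).
\end{proof}

\section{Outlook}\label{sec:outlook}

\noindent
{\bf 1.} (Empty principal polar locus) As in \cite{BSTW}, we do not treat this case. It is the analogue of P\'olya's problem for entire functions. It includes the Hermite polynomials, which come from $T=\partial_z-z$ and whose zeros have to be rescaled. Suppose that $\PPL(T,f)=\emptyset$ and that no $T^nf$ vanishes identically. Does every compact subset of $X^*$ contain only $o(n)$ zeros of $T^nf$?

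\medskip\noindent
{\bf 2.} (Irregular sites) By Theorem~\ref{thm:main}(i), a compact subset of a shire contains $o(n)$ zeros. At an irregular site there may be infinitely many of them as $n$ varies, and we do not determine the limit set. For $T=\partial_z+U'$ with $U$ rational, these zeros and the clusters that form the atoms are described in \cite{HS}. For higher order we expect them to be governed by the Newton polygon of $T$.

\medskip\noindent
{\bf 3.} (Systems) For a system of equations, the principal symbol may have eigenvalues of different moduli, and each defines its own flat metric. It would be interesting to know what replaces \eqref{eq:eikonal} and the Voronoi diagram in that situation.

\appendix

\section{Poles of unbounded order are sites}

We complete the proof of Proposition~\ref{prop:PPL}. At a Fuchsian point it would be enough to follow the leading Laurent coefficient of $T^nf$. At an irregular point this coefficient is far too small. We use instead a two-variable version of the maximal term and central index of Wiman and Valiron \cite{Hay}.

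\begin{proposition}\label{prop:app}
Let $T$ and $f$ be meromorphic on $X$, and let $p\in S\setminus\Sigma$. Then the pole orders of $T^nf$ at $p$ are bounded.
\end{proposition}

\begin{proof}
Put $m=m_p\ge1$ and $s=s_p\ge m$. Choose a coordinate $z$ at $p$ such that $\{0<|z|\le1\}\subset Y$. Write
\[
T=\sum_{j\le s}z^{-j}I_j(z\partial_z),\qquad\frac{T^nf}{(dn)!}=\sum_kc_{n,k}z^{-k}.
\]
The $I_j$ are polynomials of degree at most $d$ with uniformly bounded coefficients, and $\deg I_m=d$. There is $k_0\ge0$ such that
\begin{equation}\label{eq:support}
c_{n,k}=0\quad\text{for }k>sn+k_0 .
\end{equation}
Comparing coefficients gives
\begin{equation}\label{eq:coef}
\frac{(dn+d)!}{(dn)!}\,c_{n+1,l}=\sum_{j\le s}I_j(j-l)\,c_{n,l-j}.
\end{equation}

Since $p\notin\Sigma$, there is $\tau_0>0$ with $\rho^d>\tau_0$ on $0<|z|\le1$. By Cauchy's estimate, $|c_{n,k}|\le C(r)\tau_0^{-n}r^k$ for every $r\in(0,1]$. For $0<r\le1$ and $0<\tau<\tau_0$, put
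\[
W(r,\tau)=\max_{n,k\ge0}|c_{n,k}|\,\tau^nr^{-k}.
\]
Locally in $(r,\tau)$ this is a maximum of finitely many terms. We may assume that some $T^nf$ has a pole at $p$, so that $W>0$. A pair $(n,k)$ attaining the maximum is called \emph{central} for $(r,\tau)$.

\smallskip
\emph{First step: location of central pairs.} We show that there are a finite set $\mathcal B\subset(0,\infty)$ and constants $C_0\geq1$ and $r_0>0$, all independent of $\tau$, with the following property. For $r\le r_0$, every central pair satisfies one of:
\begin{itemize}
\item[(A)] $k\le C_0$;
\item[(B)] $k\le C_0\,\tau^{-1/d}(n+1)\,r^{m/d}$;
\item[(C)] $C_0^{-1}r^{-\beta}\le k\le C_0r^{-\beta}$ for some $\beta\in\mathcal B$.
\end{itemize}

In view of (A), we may assume that $k\geq s$ and that $k$ exceeds a large constant. Let $J=\{j: m\le j\le s,\ I_j\neq0\}$. For $j\in J$ put $e_j=\deg I_j$ and $t_j=k^{e_j}r^{-j}$. Let $i\in J$ maximise $t_j$. Centrality gives
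\[
|c_{n',k'}|\le|c_{n,k}|\,\tau^{n-n'}r^{k'-k}\qquad(n',k'\ge0).
\]
Use \eqref{eq:coef} with $l=k+i$, and isolate the term $j=i$. We obtain
\[
|I_i(-k)|\,r^{-i}\le\frac{(dn+d)^d}\tau+\sum_{j\le s,\ j\ne i}|I_j(j-i-k)|\,r^{-j}.
\]
The left side is at least $ct_i$. A term with $j\in J$ is at most $Ct_j$. For $r\le1/2$, the terms with $j<m$ add up to at most $Crt_m\le Crt_i$. So for small $r$,
\[
t_i\le C\max\Bigl(\frac{(n+1)^d}\tau,\ \max_{j\in J\setminus\{i\}}t_j\Bigr).
\]
If the first entry is the larger, then $k^dr^{-m}=t_m\le t_i$ gives (B). Otherwise $1\le k^{e_i-e_j}r^{j-i}\le C$ for some $j\in J\setminus\{i\}$. For small $r$ this forces $e_i\ne e_j$ and $\beta=(j-i)/(e_i-e_j)>0$. This is (C).

\smallskip
\emph{Second step: integration.} For $\beta\in\mathcal B\cup\{0\}$, let $\mathrm H(\beta)$ be the following statement.
\begin{quote}
There is $\tau\in(0,\tau_0/3)$ such that, for all sufficiently small $r$ and all $\tau'\in[\tau,3\tau]$, no central pair for $(r,\tau')$ satisfies (C) with an exponent greater than $\beta$.
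\end{quote}
It holds trivially for the largest element of $\mathcal B\cup\{0\}$. We claim that $\mathrm H(\beta)$ implies, for $0<r\le1$,
\begin{equation}\label{eq:growth}
\log W(r,\tau)\le\begin{cases}C_1r^{-\beta}&\text{if }\beta>0,\\ C_1(1+\log\frac1r)&\text{if }\beta=0.\end{cases}
\end{equation}

Put $\eta=m/(2d)$ and $\phi(r)=\log W(r,\tau e^{r^\eta})\ge\log W(r,\tau)$. The function $\phi$ is locally Lipschitz. At almost every $r$ we have
\[
-r\phi'(r)=k-\eta nr^\eta
\]
for a central pair $(n,k)$. Let $r$ be small. In case (A) this quantity is at most $C_0$. In case (B) we have $k\le\eta(n+1)r^\eta$, so it is at most $\eta$. In case (C) it is at most $C_0r^{-\beta}$. Integration gives \eqref{eq:growth}.

\smallskip
\emph{Third step: lowering the exponent.} Suppose that $\mathrm H(\beta)$ holds with $\beta>0$. For $\lambda>1$ and $r\le1/\lambda$, \eqref{eq:support} gives
\[
W(r,\tau\lambda^{-s})\le\lambda^{k_0}\,W(\lambda r,\tau).
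\]
Put $\tau_1=\tau\lambda^{-s}/3$. Let $(n,k)$ be central for $(r,\tau')$, where $\tau'\in[\tau_1,3\tau_1]$. Then by \eqref{eq:growth},
\[
e^kW(1,\tau_1)\le e^kW(r,\tau')\le W(r/e,3\tau_1)\le\lambda^{k_0}\exp\bigl(C_1(e/\lambda)^\beta r^{-\beta}\bigr).
\]
Choose $\lambda$ so that $C_1(e/\lambda)^\beta<1/(2C_0)$. Then $k<C_0^{-1}r^{-\beta}$ for all small $r$. This excludes (C) for every exponent that is at least $\beta$. So $\mathrm H(\beta')$ holds for the next smaller element $\beta'$ of $\mathcal B\cup\{0\}$.

\smallskip
After finitely many steps we reach $\mathrm H(0)$. Then \eqref{eq:growth} gives $|c_{n,k}|\tau^nr^{-k}\le(e/r)^{C_1}$ for all $n,k\geq 0$ and all $r\in(0,1]$. Letting $r\to0$, we conclude that $c_{n,k}=0$ whenever $k>C_1$.
\end{proof}

\end{document}
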